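\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\diam}{diam}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\from}{\colon}

\title[Curve Attractors with Arbitrarily Many Marked Points]{Curve Attractors for Rational Maps with Arbitrarily Many Marked Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

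\begin{document}

\begin{abstract}
Pilgrim's conjecture asserts that pulling back Jordan curves by a postcritically-finite rational map eventually produces only finitely many isotopy classes. We prove that this property does not depend on the set of marked points, and we prove the same for the stronger attractor property of Bartholdi, Dudko, and Pilgrim. It follows that both properties hold, with any number of marked points, for all maps with at most four postcritical points other than those of type $(2,2,2,2)$. For three postcritical points we determine the periodic curves exactly.

We then apply these results to unmarked maps. Blowing up periodic arcs of a map with at most four postcritical points, or of a hyperbolic polynomial, gives a rational map with a finite global curve attractor. These maps can have arbitrarily many postcritical points. The conjecture is not settled here in general.
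\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f\from\hC\to\hC$ be a {\em rational Thurston map}, that is, a rational map of degree at least two whose postcritical set $P_f$ is finite. A {\em marking} of $f$ is a finite set $A\supseteq P_f$ with $f(A)\subseteq A$ and $|A|\geq 3$. Each component of the preimage of a Jordan curve $\gamma\subseteq\hC\setminus A$ is again a Jordan curve in $\hC\setminus A$, called a {\em pullback} of $\gamma$. This defines a relation on isotopy classes of curves relative to $A$. Thurston's characterization of rational maps \cite{DH} is phrased in terms of this relation, and its periodic curves record the ways in which the iterates of $f$ decompose into simpler maps. The basic question about its dynamics is due to Pilgrim (see \cite{Pil}).

\begin{conj}\label{conj}
Let $f$ be a rational Thurston map with hyperbolic orbifold and let $A$ be a marking. Then $(f,A)$ has a {\em finite global curve attractor}: there is a finite set $\calA$ of isotopy classes such that, for each curve $\gamma$ and all sufficiently large $k$, every pullback of $\gamma$ by $f^k$ belongs to $\calA$.
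\end{conj}

Much of the work on this problem concerns four marked points, where Teichm\"uller space is the hyperbolic plane \cite{KL,BHI,BHL}. Smith \cite{Smi} proved the conjecture when $|A|=4$ and $|P_f|\leq 3$, and Bartholdi, Dudko, and Pilgrim \cite{BDP} proved it whenever $|A|=4$. The latter authors obtain a stronger property, which we call having {\em finite ray attractors} (Definition \ref{raydef}). It yields attractors for trees and spines as well as for curves, and they conjecture it for any number of marked points. With more than four marked points, Conjecture \ref{conj} is known for polynomials \cite{Nek,BLMW,WZ}, for critically fixed maps \cite{Hlu}, and for certain gluings of polynomials \cite{Wu}. See also \cite{KPS} for sufficient conditions and \cite{KP} for an approach through measured foliations.

\subsection{Main Results}

Our first theorem removes the marking from the problem.

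\begin{thm}\label{mainthm}
Let $f$ be a rational Thurston map.
\begin{enumerate}[label={\rm (\roman*)},leftmargin=2em]
\item If $(f,A)$ has a finite global curve attractor for one marking $A$, then it has one for every marking.
\item If $(f,A)$ has finite ray attractors for one marking $A$, then it has them for every marking.
\end{enumerate}
\end{thm}

In particular, the restriction to four marked points can be dropped from the theorems of \cite{Smi} and \cite{BDP}.

\begin{cor}\label{maincor}
Let $f$ be a rational Thurston map with at most four postcritical points whose orbifold is not of type $(2,2,2,2)$. For every marking $A$, the pair $(f,A)$ has a finite global curve attractor and finite ray attractors.
\end{cor}

With three postcritical points we can say what the periodic curves are. If $v$ lies in a superattracting cycle, let $r(v,a)$ be the number of internal rays of the Fatou component of $v$ which land at the point $a$.

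\begin{thm}\label{countthm}
Let $f$ be a rational Thurston map with $|P_f|=3$ and let $A$ be any marking. Every essential periodic curve of $(f,A)$ bounds a thin neighborhood of a union of internal rays of one periodic Fatou component. The number of essential periodic curves is
\[
\sum_{v}\Big(\prod_{a}\big(1+r(v,a)\big)-1\Big),
\]
where $v$ runs over the points of the superattracting cycles and $a$ runs over the periodic points in $A\setminus P_f$.
\end{thm}

Theorem \ref{mainthm} also has consequences in the case $A=P_f$. The {\em blow-up} surgery of Pilgrim and Tan \cite{PT} slits the sphere along invariant arcs and inserts new sheets in the slits. It turns marked points into postcritical points. We give the precise definition of an admissible blow-up in Section \ref{extensionsection}; for instance, one may blow up any finite union of cycles of internal rays.

\begin{thm}\label{blowthm}
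Let $f_0$ be a rational Thurston map which has at most four postcritical points, or is a hyperbolic polynomial, or more generally has finite ray attractors. Then every admissible blow-up of $f_0$ is combinatorially equivalent to a rational map, and this map has a finite global curve attractor for every marking.
\end{thm}

The proof of Theorem \ref{mainthm} takes two ideas from \cite{Smi}. One is that the pullback map moves a non-postcritical marked point by an inverse branch of $f$. The other is to tie a ``leash'' to the fixed point in Teichm\"uller space and shorten it using the orbifold metric. Contraction of the paths of extra marked points has also been used to decide Thurston equivalence \cite{SY,BD}.

The new difficulty is that several extra points can braid around one another. Such braiding may be arbitrarily complicated while all strands are short, and it may survive arbitrarily many pullbacks unchanged. We therefore make no attempt to contract it. We measure the strands of the leash separately, and we observe that all but a bounded number of its pieces lie near the end which is tied to the fixed point. There the marked points are far apart, so short strands cannot braid at all. No analysis of the cusps of moduli space is needed.

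For Theorem \ref{blowthm} we first bound intersections with the blown-up arcs, following Hlushchanka's argument for critically fixed maps \cite{Hlu}. We then show that an orbit of curves under the blown-up map is tracked by a ray for the marked map $f_0$.

These results fall short of Conjecture \ref{conj} itself: we do not decide it for a general map with five or more postcritical points.

\subsection{Outline of Paper}

Section \ref{preliminarysection} collects definitions and standard facts. In Section \ref{fibersection} we describe the pullback map on the fiber of the forgetful map. In Section \ref{gcasection} we carry out the leashing argument and prove Theorem \ref{mainthm}, Corollary \ref{maincor}, and Theorem \ref{countthm}. Section \ref{extensionsection} treats blow-ups, and Section \ref{futuresection} discusses the limits of the method.

\section{Preliminaries}\label{preliminarysection}

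\subsection{Notations and Conventions}

A {\em Thurston map} is an orientation-preserving postcritically-finite branched self-cover of the sphere of degree at least two. Markings and pullbacks are defined as in the rational case. Diameters in $\hC$ refer to the spherical metric, and a path is {\em polygonal} if it consists of finitely many spherical geodesic segments. We write $i(\gamma,e)$ for the geometric intersection number, relative to the marking, of a curve $\gamma$ and an arc $e$.

\subsection{Pullback Relation on Curves}

A {\em curve} in $(\hC,A)$ is a Jordan curve in $\hC\setminus A$, usually considered up to isotop relative to $A$. It is {\em essential} if there are at least two marked points on each side, and {\em peripheral} otherwise. There are finitely many peripheral classes, and their pullbacks are peripheral. An {\em orbit} is an infinite sequence $(\gamma_k)$ in which $\gamma_{k+1}$ is a pullback of $\gamma_k$. A curve is {\em periodic} if it is isotopic to one of its pullbacks by an iterate.

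\begin{lem}\label{konig}
A marked Thurston map has a finite global curve attractor if and only if some finite set of curves meets every orbit.
\end{lem}
\begin{proof}
Necessity is clear. Suppose the finite set $\calA_0$ meets every orbit. Given $\gamma$, follow each orbit of $\gamma$ until its first term in $\calA_0$ of positive index. This produces a finitely branching tree with no infinite branch, which is finite by K\H{o}nig's lemma. Let $\calA$ be the set of curves occurring in the trees of the members of $\calA_0$. It is finite, it contains $\calA_0$, and it is closed under pullback. All pullbacks of $\gamma$ by $f^k$ lie in $\calA$ once $k$ exceeds the height of the tree of $\gamma$.
\end{proof}

A {\em multicurve} $\Gamma$ is a set of disjoint, pairwise non-isotopic essential curves. The $(\gamma',\gamma)$ entry of its {\em Thurston matrix} is the sum of $1/\deg(f\from\widetilde\gamma\to\gamma)$ over the pullbacks $\widetilde\gamma$ of $\gamma$ isotopic to $\gamma'$. We call $\Gamma$ an {\em obstruction} if this matrix has spectral radius at least one. Every obstruction contains one whose matrix is irreducible.

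\begin{thm}[Thurston; see \cite{DH} and \cite{BCT}]\label{thurston}
A marked Thurston map whose orbifold is not of type $(2,2,2,2)$ is combinatorially equivalent to a marked rational map if and only if it has no obstruction.
\end{thm}

\subsection{Teichm\"uller Space and Mapping Class Groups}

Let $f$ be rational with marking $A$. The Teichm\"uller space $\calT_A$ consists of the orientation-preserving homeomorphisms $\varphi\from\hC\to\hC$, up to isotopy relative to $A$ and postcomposition with M\"obius transformations. The pullback map is given by $\sigma_A[\varphi]=[\psi]$, where $\varphi\circ f\circ\psi^{-1}$ is rational. It fixes the point $o_A=[\mathrm{id}]$. We write $d$ for the Teichm\"uller metric, $G_A=\PMod(\hC,A)$ for the pure mapping class group, and $\ell_\tau(\gamma)$ for the hyperbolic length of an essential curve at $\tau\in\calT_A$. We use the following standard facts \cite{BCT,FM,KPS}.
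\begin{enumerate}[label=(T\arabic*),leftmargin=3em]
\item The map $\sigma_A$ does not increase $d$.
\item The group $G_A$ acts freely and isometrically by $g[\varphi]=[\varphi\circ g^{-1}]$, and a bounded set meets each orbit in finitely many points.
\item For all $h$ in a finite-index subgroup of $G_A$ there is $\tilde h\in G_A$ with $h\circ f=f\circ\tilde h$ up to isotopy. Whenever this relation holds, $\sigma_A(h\tau)=\tilde h\sigma_A(\tau)$. In particular, $\sigma_A(G_Ao_A)$ lies in finitely many $G_A$-orbits.
\item At each $\tau$ only finitely many curves have length below a given bound. If $\gamma'$ is an essential pullback of $\gamma$, then $\ell_{\sigma_A\tau}(\gamma')\leq\deg(f)\,\ell_\tau(\gamma)$ by the Schwarz lemma.
\end{enumerate}

\begin{defn}\label{raydef}
An {\em $R$-ray} is a sequence $(\tau_k)_{k\geq0}$ in $G_Ao_A$ such that $d(\sigma_A\tau_k,\tau_{k+1})\leq R$ for all $k$. The pair $(f,A)$ has {\em finite ray attractors} if, for every $R$, there is a finite set containing all but finitely many terms of each $R$-ray.
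\end{defn}

These are the $\mathsf X$-rays of \cite{BDP}, viewed in the universal cover. Indeed, a loop in moduli space determines a point of $G_Ao_A$, lifting the loop at the fixed point of the moduli space correspondence amounts to applying $\sigma_A$, and closing up the lift by one of finitely many paths amounts to moving a bounded distance. Thus \cite[Theorem A and Corollary B]{BDP} read as follows.

\begin{thm}[Bartholdi--Dudko--Pilgrim]\label{bdp}
If $f$ is a rational Thurston map not of type $(2,2,2,2)$ and $|A|=4$, then $(f,A)$ has finite ray attractors and a finite global curve attractor.
\end{thm}

Hyperbolic postcritically-finite polynomials, marked by their postcritical sets, also have finite ray attractors. For them, lifting loops contracts word length up to an additive constant; see \cite{Nek} and \cite[Section 1.1, Remark (2)]{BDP}.

\subsection{The Orbifold Metric}

\begin{lem}\label{shrink}
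For each rational Thurston map $f$ there is $\theta<1$ with the following property. If $\alpha$ is a polygonal path avoiding the superattracting cycles, then there is $C(\alpha)$ such that all lifts of $\alpha$ by $f^k$ have diameter at most $C(\alpha)\theta^k$.
\end{lem}
\begin{proof}
We use the canonical orbifold metric $\rho$ (see \cite[Section 19]{Mil} or \cite[Appendix A.10]{BM}). It is bounded below by a positive multiple of the spherical metric, and $\alpha$ has finite $\rho$-length. Let $U$ be a small open forward-invariant neighborhood of the superattracting cycles, and put $L=\hC\setminus U$. Then $L$ is compact, $f^{-1}(L)\subseteq L$, and $f$ expands $\rho$ on $f^{-1}(L)$ by at least a factor $1/\theta>1$. The sets $f^k(U)$ shrink to the cycles, so $f^{-k_0}(\alpha)\subseteq L$ for some $k_0$. From then on, each lift multiplies $\rho$-length by at most $\theta$.
\end{proof}

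\section{The Pullback Map on a Fiber}\label{fibersection}

In this section $f$ is rational and $B\subsetneq A$ are two markings. Forgetting the points of $A\setminus B$ defines a surjective homomorphism $G_A\to G_B$, whose kernel we call $K$. It also defines an equivariant map $p\from\calT_A\to\calT_B$ which does not increase distances and satisfies
\begin{equation}\label{semiconj}
p\circ\sigma_A=\sigma_B\circ p.
\end{equation}
Consequently the fiber $\calF=p^{-1}(o_B)$ is mapped into itself by $\sigma_A$.

Each point of $\calF$ is represented by a homeomorphism $\varphi$ isotopic to the identity relative to $B$. For $a\in A$ we define the {\em coordinate} $z_a([\varphi])=\varphi(a)$. It is constant if $a\in B$. The other coordinates define a map from $\calF$ to the configuration space
\[
\Conf=\{\text{injections } A\setminus B\to\hC\setminus B\}.
\]
By the Birman exact sequence \cite{Bir,FM}, this map is the universal covering, and its deck group is $K$.

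The following is the analogue, for several points, of the moduli space diagram in \cite{KL} and \cite[Theorem 3.1]{Smi}.

\begin{prop}\label{fiberprop}
For $\tau\in\calF$, $a\in A$, and $k\geq 0$, we have
\[
f^k\big(z_a(\sigma_A^k\tau)\big)=z_{f^k(a)}(\tau).
\]
\end{prop}
\begin{proof}
It suffices to treat $k=1$. Let $\tau=[\varphi_1]$, where $\varphi_t$ is an isotopy relative to $B$ starting at the identity. Since $B$ contains the critical values, there is an isotopy $\psi_t$ relative to $f^{-1}(B)\supseteq B$, starting at the identity, with $f\circ\psi_t=\varphi_t\circ f$. Then $\varphi_1\circ f\circ\psi_1^{-1}=f$ is rational, so $\sigma_A\tau=[\psi_1]$. Evaluating at $a$ gives $f(\psi_1(a))=\varphi_1(f(a))$.
\end{proof}

Call a path in $\calF$ {\em polygonal} if all its coordinates are polygonal. Any two points of $\calF$ are joined by such a path. Define the {\em width} of a path in $\calF$ to be the largest diameter of one of its coordinates. Width is subadditive under concatenation.

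\begin{lem}\label{width}
Let $x$ be a polygonal path in $\calF$. There is $C(x)$ such that, for all $g\in K$ and $k\geq0$, the path $\sigma_A^k(gx)$ has width at most $C(x)\theta^k$.
\end{lem}
\begin{proof}
The paths $gx$ and $x$ have the same coordinates. By Proposition \ref{fiberprop}, the coordinate $z_a$ of $\sigma_A^k(gx)$ is a lift by $f^k$ of the coordinate $z_{f^k(a)}$ of $x$. If $f^k(a)\in B$, then this path and its lift are constant. Otherwise it is one of finitely many polygonal paths in $\hC\setminus P_f$, and Lemma \ref{shrink} applies.
\end{proof}

In general a path of small width can be very long in Teichm\"uller space. This does not happen for paths starting at the fixed point.

\begin{lem}\label{nobraid}
There are $\varepsilon>0$ and a compact set $Q\subseteq\calF$ such that every path in $\calF$ which starts at $o_A$ and has width at most $\varepsilon$ is contained in $Q$.
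\end{lem}
\begin{proof}
Choose $\varepsilon$ so that the closed disks of radius $\varepsilon$ about the points of $A\setminus B$ are disjoint from each other and from $B$. Their product is a compact, simply connected subset of $\Conf$. Let $Q$ be its lift containing $o_A$. A path as in the statement projects into this product, so it stays in $Q$.
\end{proof}

\section{The Global Curve Attractor for an Arbitrary Marking}\label{gcasection}

\subsection{Leashing}

We keep the notation of Section \ref{fibersection} and abbreviate $\sigma=\sigma_A$ and $o=o_A$. The two results in this subsection hold for every rational Thurston map.

\begin{prop}\label{leash}
For every $R$ there is $R'$ such that every $R$-ray $(\tau_k)$ contained in $Ko$ satisfies $d(o,\tau_k)\leq R'$ for all large $k$.
\end{prop}
\begin{proof}
Consider all pairs $(\sigma\tau,\tau')$ with $\tau,\tau'\in Ko$ and $d(\sigma\tau,\tau')\leq R$. By Proposition \ref{fiberprop} the coordinates of $\sigma\tau$ lie in the finite set $f^{-1}(A)$, so $\sigma\tau$ belongs to one of finitely many $K$-orbits. Given $\sigma\tau$, there are finitely many choices of $\tau'$ by (T2). Hence the pairs fall into finitely many $K$-orbits.

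Join one pair from each orbit by a polygonal path in $\calF$, and join the remaining pairs by translates of these paths. By Lemma \ref{width} there is a single constant $C$, depending on $R$, such that $\sigma^jx$ has width at most $C\theta^j$ for each of these paths $x$ and each $j$. Fix $N$ so large that
\[
\frac{C\theta^N}{1-\theta}\leq\frac{\varepsilon}{2},
\]
with $\varepsilon$ as in Lemma \ref{nobraid}.

Now let $(\tau_k)$ be an $R$-ray in $Ko$. Let $x_j$ be the chosen path from $\sigma\tau_j$ to $\tau_{j+1}$, and let $y$ be a polygonal path in $\calF$ from $o$ to $\tau_0$. For $k>N$, the concatenation
\[
(\sigma^ky)\cdot(\sigma^{k-1}x_0)\cdot(\sigma^{k-2}x_1)\cdots(\sigma^{N}x_{k-N-1})
\]
is a path from $o$ to $\sigma^N\tau_{k-N}$. Its width is at most $C(y)\theta^k+\varepsilon/2$, which is at most $\varepsilon$ for large $k$. Thus $\sigma^N\tau_{k-N}\in Q$ for large $k$. On the other hand, (T1) gives
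\[
d(\sigma^N\tau_{k-N},\tau_k)\leq\sum_{j=1}^{N}d(\sigma^{j}\tau_{k-j},\sigma^{j-1}\tau_{k-j+1})\leq NR.
\]
Neither $N$ nor $Q$ depends on the ray, so we may take $R'=\diam Q+NR$.
\end{proof}

\begin{prop}\label{relative}
Let $\calC$ be a finite set of curve classes relative to $B$, peripheral classes being allowed. There is a finite set $\calA$ of classes relative to $A$ with the following property: if all terms of an orbit $(\gamma_k)$ in $(\hC,A)$ lie in $\calC$ relative to $B$, then $\gamma_k\in\calA$ for all large $k$.
\end{prop}
\begin{proof}
Let $\calS$ be the set of essential curves in $(\hC,A)$ whose class relative to $B$ lies in $\calC$. We claim that $\calS$ is a finite union of $K$-orbits. Fix a representative $c$ of a class in $\calC$. For each $\gamma\in\calS$ in this class, choose an ambient isotopy relative to $B$ carrying $\gamma$ to $c$, and record on which side of $c$ each point of $A\setminus B$ ends up. Suppose two curves give the same record. Then one of the resulting configurations of points can be moved to the other by an isotopy supported off $c\cup B$, so the two curves differ by an element of $K$. There are finitely many records, which proves the claim.

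It follows that there is $L$ such that each $\gamma\in\calS$ has length at most $L$ at some point of $Ko$. We call such a point {\em adapted} to $\gamma$.

Consider the pairs $(\eta,\gamma')$ where $\eta\in K\sigma(Ko)$, $\gamma'\in\calS$, and $\ell_\eta(\gamma')\leq L\deg(f)$. As in the previous proof, $\eta$ lies in one of finitely many $K$-orbits. By (T4), the pairs also form finitely many $K$-orbits. For one pair in each orbit, choose a point adapted to $\gamma'$, and translate these choices by $K$. We obtain a constant $R$ such that, for every pair $(\eta,\gamma')$, some point adapted to $\gamma'$ lies within distance $R$ of $\eta$.

Let $(\gamma_k)$ be an orbit as in the statement. We put all peripheral classes into $\calA$, so we may assume that every $\gamma_k$ is essential. Choose $\tau_0$ adapted to $\gamma_0$. If $\tau_k$ is adapted to $\gamma_k$, then $(\sigma\tau_k,\gamma_{k+1})$ is one of the above pairs by (T4). We can therefore choose $\tau_{k+1}$ adapted to $\gamma_{k+1}$ with $d(\sigma\tau_k,\tau_{k+1})\leq R$. This defines an $R$-ray in $Ko$.

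By Proposition \ref{leash} and (T2), the points $\tau_k$ eventually lie in a finite set which is independent of the orbit. We complete $\calA$ by adding the finitely many curves which have length at most $L$ at a point of this set.
\end{proof}

\subsection{Proofs of Theorem \ref{mainthm} and Corollary \ref{maincor}}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The union of two markings is a marking, so it is enough to compare nested markings $B\subsetneq A$.

{\em Part} (i). Every curve relative to $B$ has a representative avoiding $A$. Hence an attractor for $(f,A)$ gives one for $(f,B)$ by forgetting points. Conversely, let $\calC$ be an attractor for $(f,B)$. Every orbit in $(\hC,A)$ has a tail which lies in $\calC$ relative to $B$. It therefore meets the finite set given by Proposition \ref{relative}, and we conclude by Lemma \ref{konig}.

{\em Part} (ii). Suppose $(f,B)$ has finite ray attractors, and fix $R$. Choose $s_1,\dotsc,s_m\in G_A$ such that every $R$-ray in $\calT_B$ eventually lies among the points $p(s_jo_A)$. Put $R_1=\max_jd(o_A,s_jo_A)$.

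Let $\tau_k=g_ko_A$ be an $R$-ray in $\calT_A$. By \eqref{semiconj} its projection is an $R$-ray. Since $G_B$ acts freely, for each large $k$ there is $j$ with $g_ks_j^{-1}\in K$. Put $\tau_k'=g_ks_j^{-1}o_A$. Then $d(\tau_k,\tau_k')\leq R_1$, so by (T1) the points $\tau'_k$ form an $(R+2R_1)$-ray in $Ko_A$. Proposition \ref{leash} shows that $\tau_k'$, and hence $\tau_k$, eventually lies in a ball about $o_A$ whose radius is independent of the ray. This ball contains finitely many points of $G_Ao_A$.

Conversely, suppose $(f,A)$ has finite ray attractors, and fix $R$. By (T2) and (T3), the pairs
\[
(\eta,\xi)\in G_A\sigma_A(G_Ao_A)\times G_Bo_B\quad\text{with}\quad d(p(\eta),\xi)\leq R
\]
form finitely many $G_A$-orbits. Since $G_A\to G_B$ is onto, there is $R_2$ such that for each such pair some point of $G_Ao_A\cap p^{-1}(\xi)$ is within distance $R_2$ of $\eta$. By induction, every $R$-ray in $\calT_B$ is the projection of an $R_2$-ray in $\calT_A$. It is therefore attracted to the projection of a fixed finite set.
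\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
By Theorem \ref{mainthm} we only need one marking with both properties. If $|P_f|=4$, we apply Theorem \ref{bdp} to $P_f$. Otherwise $f$ has a marking with three points: either $P_f$ itself, or $\{0,1,\infty\}$ after conjugating $f$ to $z^{\pm\deg f}$. For this marking all curves are peripheral and Teichm\"uller space is a point.
\end{proof}

In the same way, Theorem \ref{mainthm} extends the theorem of \cite{Hlu} on critically fixed maps to arbitrary markings.

\subsection{Periodic Curves}

Let $f$ be rational, write $P=P_f$, and assume $|P|\geq3$. We will count the essential periodic curves of $(f,A)$ which are peripheral relative to $P$. When $|P|=3$ these are all the essential periodic curves, so this proves Theorem \ref{countthm}.

We recall some facts from \cite[Sections 9, 18, 19]{Mil}. For $v$ in a superattracting cycle, let $U_v$ be its Fatou component. There are conformal maps $\phi_v\from\bbD\to U_v$ with $\phi_v(0)=v$ and
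\[
f(\phi_v(\zeta))=\phi_{f(v)}(\zeta^{\deg(f,v)}),
\]
and they extend continuously to the closed disk. An {\em internal ray} is the image of a closed radius. Only finitely many internal rays land at a given point of $A$, and they are periodic if the point is periodic. The only point of $U_v$ with a finite forward orbit is $v$, so $U_v\cap A=\{v\}$.

A {\em star} at $v$ is a nonempty set $S$ of internal rays of $U_v$ landing at distinct points of $A\setminus P$. The boundary $\gamma(S)$ of a thin disk neighborhood of its union is essential relative to $A$ and peripheral relative to $P$.

\begin{lem}\label{starlemma}
Let $(\gamma_k)$ be an orbit of essential curves in $(\hC,A)$ such that $\gamma_0$ is peripheral relative to $P$. There are points $v_k$ in a superattracting cycle, with $f(v_{k+1})=v_k$, such that for all large $k$ the curve $\gamma_k$ is isotopic to $\gamma(S_k)$ for a star $S_k$ at $v_k$.
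\end{lem}
\begin{proof}
Represent the orbit by actual preimages. The curve $\gamma_0$ bounds a disk $D_0$ containing at most one point of $P$. Hence $\gamma_k$ bounds a disk $D_k$ which is a component of $f^{-k}(D_0)$ and contains at most one point of $f^{-k}(P)\supseteq P$. Each $D_k$ contains at least two marked points.

Suppose some $D_j$ misses $P$. Join its marked points in pairs by polygonal arcs in $D_j$. For $k>j$ the disk $D_k$ maps homeomorphically onto $D_j$, so two of its marked points are joined by a lift of one of these arcs. For large $k$ this contradicts Lemma \ref{shrink}. Thus each $D_k$ contains a unique point $v_k\in P$. We have $f(v_{k+1})=v_k$, so the points $v_k$ lie in a cycle.

Join $v_0$ to the other marked points of $D_0$ by polygonal arcs in $D_0$ which are disjoint except at $v_0$. The lifts of these arcs join $v_k$ to all other marked points of $D_k$. Those lifts which end at marked points will be called the {\em legs} of $D_k$. Up to isotopy relative to $A$, the disk $D_k$ is a thin neighborhood of the union of its legs. Legs join distinct marked points and so cannot shrink. By Lemma \ref{shrink}, the cycle is superattracting.

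We now choose the arcs in $D_0$ again, so that each starts along an internal ray and then continues polygonally. A leg of $D_k$ ending at $a$ then consists of a segment $\phi_{v_k}([0,\zeta])$ followed by a path to $a$. The diameter of this last path tends to zero with $k$, uniformly over the legs.

Take a small disk $V$ about $a$ containing no other marked point. About each point of the finite set $\phi_{v_k}^{-1}(a)\subseteq\partial\bbD$, take a small convex neighborhood in $\overline\bbD$ which $\phi_{v_k}$ maps into $V$. There are only finitely many pairs $(v_k,a)$. By compactness, $\zeta$ lies in one of these neighborhoods once $k$ is large. Moving $\zeta$ within the neighborhood shows that the leg is homotopic, relative to $A$, to an internal ray landing at $a$. Two systems of disjoint, pairwise non-homotopic arcs which are homotopic arc by arc are ambiently isotopic \cite[Section 2.3]{FM}. This proves the lemma.
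\end{proof}

\begin{proof}[Proof of Theorem \ref{countthm}]
Fix $N\geq|A|$ divisible by the periods of all superattracting cycles and of all periodic internal rays landing in $A$.

{\em Step 1}: pulling back stars. Let $S$ be a star at $v$, and let $\widehat S$ be the set of internal rays of $U_v$ which land in $A$ and are mapped into $S$ by $f^N$. A thin neighborhood of $S$ contains no critical value of $f^N$ except $v$. So the component of its preimage containing $v$ is a disk neighborhood of the lifted rays, and these land at distinct points outside $P$. Retracting the rays with unmarked endpoints, we see that if $\widehat S$ is nonempty, then it is a star and the boundary of this component is isotopic to $\gamma(\widehat S)$.

The points of $f^N(A)$ are periodic. Therefore $\widehat S$ depends only on the periodic rays in $S$, and it has the same periodic rays as $S$. In particular, applying the operation a second time does not change $\widehat S$. Thus $\gamma(\widehat S)$ is periodic for every star $S$ consisting of periodic rays.

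Conversely, a periodic curve occurs in a periodic orbit. Applying Lemma \ref{starlemma} to this orbit and then pulling back by a suitable multiple of $N$ shows that every curve to be counted has this form.

{\em Step 2}: distinct stars of periodic rays give distinct curves. Suppose $S$ and $S'$ consist of periodic rays and $\gamma(\widehat S)$ is isotopic to $\gamma(\widehat{S'})$. The sides containing exactly one point of $P$ correspond under the isotopy. So $S$ and $S'$ have the same center $v$ and the same landing points.

Let $e\in S$ and $e'\in S'$ land at $a$, with angles $t$ and $t'$ modulo one. After the isotopy, both lie in a disk meeting $P$ only at $v$. They are therefore homotopic in $\hC\setminus P$ as paths from $a$ to the puncture $v$. This means that, for some real number $s\equiv t'-t \pmod 1$, the following loop is null-homotopic in $\hC\setminus P$: go from $a$ along $e$ to the circle $\phi_v(\{|\zeta|=1/2\})$, turn through the angle $s$, and return along $e'$.

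The lift of this loop by $f^{jN}$ starting at $a$ is closed. Since $f^{jN}$ is locally injective at $a$ and preserves both rays, the lift leaves along $e$ and returns along $e'$. In between it turns through $s/\delta^j$, where $\delta=\deg(f^N,v)\geq2$. Hence $t'-t\equiv s/\delta^j\pmod 1$ for all $j$. Letting $j\to\infty$ gives $e=e'$.

{\em Step 3}: counting. A star of periodic rays at $v$ is obtained by choosing, for each periodic point $a\in A\setminus P$, either no ray or one of the $r(v,a)$ rays landing there. Only the empty choice is excluded. This gives the formula.
\end{proof}

\subsection{Examples}

\begin{exmp}
The map $f(z)=(1-2z)^2$ has $P_f=\{0,1,\infty\}$ and Julia set $[0,1]$. Its only superattracting cycle is $\{\infty\}$, and two rays land at each point of $(0,1)$. If $A\setminus P_f$ contains $m$ periodic points, then there are exactly $3^m-1$ essential periodic curves. The marking $\{0,1,\infty,1/4\}$ considered in \cite{Smi} has two. In general the size of the attractor can be exponential in $|A|$.
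\end{exmp}

\begin{exmp}
Let $f(z)=z^2-1$ and $A=\{0,-1,\infty,\alpha,\beta\}$, where $\alpha<0<\beta$ are the finite fixed points. Here $r(\infty,\alpha)=2$ and $r(\infty,\beta)=r(0,\alpha)=r(-1,\alpha)=1$, while $r(0,\beta)=r(-1,\beta)=0$. There are $5+1+1=7$ essential periodic curves.
\end{exmp}

\section{Extensions to Many Postcritical Points}\label{extensionsection}

Let $f_0$ be a rational Thurston map with marking $A$. Let $E$ be a nonempty finite set of arcs, each joining two distinct points of $A$, whose interiors are disjoint from one another and from $A$. Assume that $f_0$ maps each arc of $E$ homeomorphically onto an arc of $E$. Choose integers $n_e\geq0$ for $e\in E$ so that every cycle of arcs contains an arc with $n_e\geq1$.

\begin{defn}
Slit the sphere along each arc $e$ with $n_e\geq1$, and insert into the slit $n_e$ adjacent bigons whose vertices are the endpoints of $e$. Define $f$ to agree with $f_0$ outside the bigons and to map the interior of each bigon homeomorphically onto $\hC\setminus f_0(e)$. Identify the resulting sphere with $\hC$ by placing the bigons in thin neighborhoods of the arcs, keeping $A$ fixed. We call $(f,A)$ an {\em admissible blow-up} of $f_0$.
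\end{defn}

This is a marked Thurston map \cite{PT}. Blowing up $e$ raises the degree of the map, and its local degree at each endpoint of $e$, by $n_e$. In particular $f$ has a periodic critical point, so it is not of type $(2,2,2,2)$. Neither is $f_0$, since a rational map of this type is expanding and no iterate of it can map an arc homeomorphically onto itself.

The next lemma follows the intersection argument of \cite{Hlu}.

\begin{lem}\label{arclemma}
Let $\gamma$ be a curve and $e\in E$. Then
\begin{equation}\label{arcineq}
\sum_{\gamma'}i(\gamma',e)\leq i(\gamma,f_0(e)),
\end{equation}
where $\gamma'$ runs over the pullbacks of $\gamma$ by $f$. If $n_e\geq1$ and $i(\gamma,f_0(e))\geq2$, then $i(\gamma',e)<i(\gamma,f_0(e))$ for each $\gamma'$.
\end{lem}
\begin{proof}
Put $\gamma$ in minimal position with $f_0(e)$, and let $w$ be the number of crossings. Some arc isotopic to $e$ is mapped homeomorphically onto $f_0(e)$ by $f$. It meets $f^{-1}(\gamma)$ in exactly $w$ points, which gives \eqref{arcineq}.

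Suppose that $n_e\geq1$ and $i(\gamma',e)=w>0$. Let $e_1$ and $e_2$ be the sides of one of the inserted bigons. Both are isotopic to $e$, and each meets $f^{-1}(\gamma)$ in $w$ points. So all these points lie on $\gamma'$, and $\gamma'$ is in minimal position with both sides. The interior of the bigon contains no marked point. Hence every arc of $f^{-1}(\gamma)$ in it runs from $e_1$ to $e_2$.

Applying $f$, we see that every component of $\gamma\setminus f_0(e)$ joins opposite sides of $f_0(e)$. Thus all crossings of $\gamma$ with $f_0(e)$ have the same sign. But $\gamma$ separates the sphere, so the signs alternate along $f_0(e)$. We conclude that $w=1$.
\end{proof}

Realization results of the following kind are due to Pilgrim and Tan \cite{PT}. We include a proof in the form we need.

\begin{prop}\label{realized}
An admissible blow-up $(f,A)$ is combinatorially equivalent to a marked rational map.
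\end{prop}
\begin{proof}
By Theorem \ref{thurston} it is enough to rule out an irreducible obstruction $\Gamma$. Let $w(\gamma)$ be the sum of $i(\gamma,e)$ over the periodic arcs $e\in E$. By \eqref{arcineq} we have $\sum_{\gamma'}w(\gamma')\leq w(\gamma)$. Irreducibility then shows that $w$ is constant on $\Gamma$.

Suppose this constant is zero. For every $j$, each curve of $\Gamma$ is a pullback by $f^j$ of a curve of $\Gamma$. So \eqref{arcineq} shows that $\Gamma$ can be made disjoint from all arcs of $E$. Its pullbacks inside the bigons are then peripheral, and its other pullbacks are those under $f_0$, with the same degrees. Thus $\Gamma$ is an obstruction for $(f_0,A)$, contrary to Theorem \ref{thurston}.

Suppose the constant is positive. Then each $\gamma\in\Gamma$ has exactly one pullback $\gamma'$ isotopic to a curve of $\Gamma$, and $i(\gamma',e)=i(\gamma,f_0(e))$ for all periodic $e$. So $\Gamma$ is a single cycle. Since it is an obstruction, each $\gamma'$ maps to $\gamma$ with degree one. Moving around the cycles of curves and arcs, we find $\gamma'$ and a periodic arc $e$ with $n_e\geq1$ and $i(\gamma',e)>0$. The curve $\gamma'$ crosses both sides of a bigon over $e$, and it maps injectively. With $\gamma$ in minimal position this gives
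\[
2\,i(\gamma',e)\leq i(\gamma,f_0(e))=i(\gamma',e),
\]
a contradiction.
\end{proof}

Let $H$ be the group of orientation-preserving homeomorphisms of $\hC$ which fix $A$ and the arcs of $E$ pointwise. The maps $f$ and $f_0$ lift most elements of this group in the same way.

\begin{lem}\label{commonlift}
There is a finite-index subgroup $H_0\leq H$ with the following property. For each $h\in H_0$ there are $\tilde h\in H$ and a homeomorphism $\hat h$ isotopic to $\tilde h$ relative to $A$ such that
\[
h\circ f_0=f_0\circ\tilde h\qquad\text{and}\qquad h\circ f=f\circ\hat h.
\]
\end{lem}
\begin{proof}
Consider covers of degree $\deg(f_0)$ branched over $A$, together with a labeling of the preimages of the points of $A$ and of the lifts of the arcs of $E$. There are finitely many isomorphism classes of these, and $H$ acts on them by postcomposition. Let $H_0$ be the stabilizer of the class of $f_0$. For $h\in H_0$ there is a homeomorphism $\tilde h$ with $h\circ f_0=f_0\circ\tilde h$ which preserves all labels. It fixes $f_0^{-1}(A)$ and all lifts of the arcs pointwise, so $\tilde h\in H$.

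The map $\tilde h$ preserves each side of each arc of $E$. It therefore induces a homeomorphism of the slit sphere which is the identity on the slits. Likewise $h$ induces a homeomorphism of each inserted bigon which is the identity on its boundary. Together these define $\hat h$, and $h\circ f=f\circ\hat h$ by construction. The bigons are disks without interior marked points, so $\hat h$ is isotopic to $\tilde h$ relative to $A$ by the Alexander trick.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowthm}]
In each case $(f_0,A)$ has finite ray attractors, by Corollary \ref{maincor} or Theorem \ref{mainthm}(ii). In view of Proposition \ref{realized} and Theorem \ref{mainthm}(i), it remains to show that $(f,A)$ has a finite global curve attractor. Throughout the proof, curves are pulled back by $f$, while $\sigma$ denotes the pullback map of $(f_0,A)$ and $o$ its fixed point.

Let $\calS$ be the set of essential curves $\gamma$ with $i(\gamma,e)\leq1$ for all $e\in E$. By \eqref{arcineq}, essential pullbacks of curves in $\calS$ lie in $\calS$. Every orbit of essential curves enters $\calS$. Indeed, by Lemma \ref{arclemma} an intersection number with a periodic arc which is at least two drops after one trip around the cycle of that arc. The other arcs are then controlled by \eqref{arcineq}.

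The union of $E$ and a curve in $\calS$ is a planar graph with boundedly many edges, so it has one of finitely many topological types. Thus there is a finite set $\calS_0\subseteq\calS$ such that every curve in $\calS$ is isotopic to $g(c)$ for some $g\in H$ and $c\in\calS_0$. Choose a finite set $T\subseteq H$ with $H=H_0T$. For each $s\in T$, each $c\in\calS_0$, and each essential pullback of $s(c)$, write this pullback as $u(c')$ with $u\in H$ and $c'\in\calS_0$. Only finitely many elements $u$ occur. Let $R$ be the largest of the resulting distances $d(\sigma(so),uo)$.

Let $(\gamma_k)$ be an orbit in $\calS$. We construct $g_k\in H$ and $c_k\in\calS_0$ with $\gamma_k=g_k(c_k)$, starting from any such expression for $\gamma_0$. Given $g_k$, write $g_k=hs$ with $h\in H_0$ and $s\in T$. By Lemma \ref{commonlift},
\[
f^{-1}(\gamma_k)=\hat h\big(f^{-1}(s(c_k))\big).
\]
Hence $\gamma_{k+1}$ is isotopic to $\tilde hu(c')$ for one of the pairs $(u,c')$ chosen above. Put $g_{k+1}=\tilde hu$ and $c_{k+1}=c'$. By (T3),
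\[
d\big(\sigma(g_ko),g_{k+1}o\big)=d\big(\tilde h\sigma(so),\tilde huo\big)\leq R.
\]
So $(g_ko)$ is an $R$-ray for $(f_0,A)$, with $R$ independent of the orbit.

It follows that the mapping class of $g_k$ eventually lies in a fixed finite set, and hence so does $\gamma_k=g_k(c_k)$. Together with the peripheral classes, this gives a finite set of curves meeting every orbit. Lemma \ref{konig} completes the proof.
\end{proof}

\begin{exmp}
Let $f_0(z)=z^2-1$ and $m\geq2$. Take an internal ray of $U_0$ whose angle has period $m$ under doubling, and let $E$ be its orbit. This consists of $2m$ rays with distinct landing points. Add these points to the marking, and blow up a single ray of $U_{-1}$ with $n_e=1$. The result is equivalent to a cubic rational map with four simple critical points, lying in cycles of lengths $1$, $2$, and $2m$. It has $2m+3$ postcritical points, none of its iterates is a polynomial or critically fixed, and it has a finite global curve attractor.

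The same construction applies to any map with at most four postcritical points and a periodic critical point, and to any number of cycles of internal rays.
\end{exmp}

\section{Further Discussion}\label{futuresection}

In Theorem \ref{mainthm} it matters that the marked map is rational, and not just the unmarked one. For example, deform $z^2$ relative to $\{0,1,\infty\}$ so that it is the identity on a small disk about $1$, and mark two more points of this disk. Each of the infinitely many essential curves in the disk is then one of its own pullbacks. Pulling back drives these three marked points together, so there is no analogue of Lemma \ref{nobraid}.

The method stops at the postcritical set for a different reason. Proposition \ref{fiberprop} depends on keeping the critical values fixed. Once they move, the strands are lifted by a varying rational map, which may degenerate along the leash, and the orbifold metric of $f$ no longer controls them. Proposition \ref{relative} shows that this is the only remaining difficulty: any finite bound on orbits relative to $P_f$ gives a finite bound relative to every marking.

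Finally, Lemma \ref{arclemma} uses the fact that a Jordan curve separates the sphere, and it has no evident counterpart for rays. We do not know whether the maps of Theorem \ref{blowthm} have finite ray attractors. If they do, then the theorem can be applied to them in turn.

\end{document}
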